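\documentclass[a4paper,11pt]{article}
\usepackage[textheight=236mm,textwidth=156mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\allone}{\mathbf{1}}
\newcommand{\half}{\{0,\frac{1}{2}\}}
\newcommand{\Ph}{P_{\frac{1}{2}}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Short Proof that Recognizing Integrality of the $\{0,1/2\}$-Closure is Strongly NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\half$-closure strengthens a linear system by the Gomory-Chv\'atal cuts whose multipliers are $0$ or $\frac12$.
Brugger and Schulz proved that it is strongly NP-hard to tell whether the result is the integer hull, even for systems that contain the bounds $0 \le x \le \allone$.
We give a short proof of their theorem, in which the polytope is a line segment and the cuts are handled by a single counting argument.
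The proof uses only coefficients in $\{0,\pm1,\pm2\}$ and right-hand sides in $\{0,1\}$, and it also yields their hardness result for total dual integrality.
\end{abstract}

\section{Introduction}

Consider a system $Ax \le b$ with $A \in \Z^{m \times n}$ and $b \in \Z^m$. We write $P \subseteq \R^n$ for its solution set and $P_I = \conv(P \cap \Z^n)$ for the integer hull, and we call the inequalities of the system its \emph{rows}.
Each $u \in \R^m_{\ge 0}$ with $u^TA \in \Z^n$ gives a \emph{Gomory-Chv\'atal cut} $u^TAx \le \lfloor u^Tb \rfloor$ \cite{Gom,Chv}, and the points of $P$ that satisfy all these cuts form the \emph{Gomory-Chv\'atal closure} $P'$.
The \emph{$\half$-cuts} of Caprara and Fischetti \cite{CF} are those with $u \in \half^m$.
In other words, one picks a set of rows whose sum has even coefficients on the left-hand side, divides the sum by two, and rounds down the right-hand side.
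These cuts define the \emph{$\half$-closure}
\[
  \Ph = \Ph(A,b) = \bigl\{ x \in P \colon u^TAx \le \lfloor u^Tb \rfloor \text{ for all } u \in \{0,\tfrac12\}^m \text{ with } u^TA \in \Z^n \bigr\},
\]
which satisfies $P_I \subseteq P' \subseteq \Ph \subseteq P$. Different systems for the same polyhedron can have different $\half$-closures.

For some systems, such as the standard relaxation of the matching polytope, the $\half$-closure is already the integer hull \cite{Edm,Chv}.
For arbitrary systems, testing membership in $\Ph$ is strongly coNP-complete \cite{CF}, and Letchford, Pokutta and Schulz \cite{LPS} show that this persists inside the 0/1 cube.
Recognizing whether $P' = P_I$ was proved weakly NP-hard by Cornu\'ejols and Li \cite{CL}, and by Cornu\'ejols, Lee and Li \cite{CLL} for polytopes in the 0/1 cube.
Brugger and Schulz \cite{BS} settled the corresponding question for the $\half$-closure.
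The purpose of this note is to give a simpler proof of their result, which is the first sentence of the following theorem. The second sentence comes with our proof at no extra cost.

\begin{theorem} \label{thm:main}
It is strongly NP-hard to decide whether $\Ph(A,b) = P_I$ for an integral system $Ax \le b$ that has $-x \le 0$ and $x \le \allone$ among its rows (so that $P \subseteq [0,1]^n$).
This remains true if all entries of $A$ lie in $\{0,\pm1,\pm2\}$ and all entries of $b$ lie in $\{0,1\}$.
\end{theorem}

Here $\allone$ is the all-one vector.
The proof in \cite{BS} starts from \textsc{Stable Set} in graphs of minimum degree at least two.
It determines the integer hull, writes out all $\half$-cuts as two families of inequalities with rounded coefficients, uses a perturbation estimate to show that one particular inequality must occur as a cut, and then searches each family for that inequality by a case analysis.
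We avoid these steps by forcing all variables to be equal, using rows that are multiplied by two and are therefore invisible modulo~$2$.
The polytope becomes a line segment, on which the left-hand side of a cut matters only through the sum of its coefficients, while the parity condition on the multipliers still involves all $n$ coordinates.

Two ingredients of our proof are known.
Encoding an exact cover by a parity condition and a bound on the number of triples is the idea by which Berlekamp, McEliece and van Tilborg \cite{BMT} proved that decoding linear codes is hard.
The link between such parity problems and $\half$-cuts is due to \cite{CF}, and Brandl and Schulz \cite[Section~4]{BrS} remark that exact cover can be used to prove hardness of separation.
Second, our condition \eqref{eq:star} below is an instance of the standard description of the $\half$-cuts that are tight at an integral point, see \cite[Lemma~1]{BrS}.
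We do not invoke any of these results: the proof relies only on the NP-completeness of \textsc{Exact Cover by 3-Sets}.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:further}, we derive the other hardness results of \cite{BS} from the same construction.

\section{Proof of Theorem 1} \label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The following problem, \textsc{Exact Cover by 3-Sets}, is NP-complete \cite[Problem SP2]{GJ}.
\begin{quote}
  Given $n = 3q$ with $q \ge 1$ and a family $\mathcal{T}$ of three-element subsets of $[n] = \{1,\dots,n\}$, are there $q$ members of $\mathcal{T}$ that partition $[n]$?
\end{quote}
Define the \emph{weight} of an inequality $a^Tx \le \beta$ to be $a^T\allone$, the sum of its coefficients.
Given an instance, we take the following system in the variables $x_1,\dots,x_n$, where \eqref{eq:triple} is imposed for all $\{i,j,k\} \in \mathcal{T}$ with $i<j<k$, and \eqref{eq:equal} for all ordered pairs $i \ne j$:
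\begin{align}
  -x_i &\le 0 && \text{(weight $-1$)} \label{eq:lower} \\
  x_i - x_j - x_k &\le 0 && \text{(weight $-1$)} \label{eq:triple} \\
  2x_i - 2x_j &\le 0 && \text{(weight $0$)} \label{eq:equal} \\
  x_i &\le 1 && \text{(weight $1$)} \label{eq:upper} \\
  \sum_{i \le 2q+1} x_i - \sum_{i > 2q+1} x_i &\le 1 && \text{(weight $q+2$).} \label{eq:odd}
\end{align}
The bounds \eqref{eq:lower} and \eqref{eq:upper} are imposed for all $i \in [n]$.
The system has the form required in the theorem and can be written down in polynomial time. Since its entries are bounded, it suffices to show that $\Ph = P_I$ if and only if an exact cover exists.

By \eqref{eq:equal}, every point of $P$ has the form $\lambda\allone$. At such a point, an inequality with weight $w$ and right-hand side $\gamma$ reads $w\lambda \le \gamma$. Hence
\[
  P = \bigl\{ \lambda \allone \colon 0 \le \lambda \le \tfrac{1}{q+2} \bigr\} \qquad\text{and}\qquad P_I = \{0\}.
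\]
For each of the finitely many $\half$-cuts, $w$ and $\gamma$ are integers and $\gamma \ge 0$.
A cut with $\gamma = 0$ and $w \ge 1$ forces $\lambda = 0$, and any other cut holds for all sufficiently small $\lambda > 0$.
Therefore $\Ph = P_I$ if and only if there is a set $R$ of rows whose sum has
\begin{equation} \label{eq:star}
  \text{even coefficients, right-hand side at most $1$, and weight at least $2$.} \tag{$*$}
\end{equation}

Given an exact cover, let $R$ consist of \eqref{eq:odd} and the $q$ rows \eqref{eq:triple} of the cover.
Every variable occurs in exactly two rows of $R$, each time with coefficient $\pm1$.
So the sum has even coefficients, right-hand side $1$, and weight $(q+2)-q = 2$.

Conversely, suppose that $R$ satisfies \eqref{eq:star}.
The rows of positive weight are \eqref{eq:upper} and \eqref{eq:odd}. They have right-hand side $1$, so $R$ contains at most one of them.
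For the total weight to reach $2$, this row must be \eqref{eq:odd}, and $R$ can contain at most $q$ rows of types \eqref{eq:lower} and \eqref{eq:triple} together.
All coefficients are odd in \eqref{eq:odd} and even in \eqref{eq:equal}, so each of the $3q$ variables must occur in one of these at most $q$ rows.
A row \eqref{eq:lower} contains one variable and a row \eqref{eq:triple} contains three.
Hence they are exactly $q$ rows of type \eqref{eq:triple}, and their triples partition $[n]$.
\end{proof}

\section{Further hardness results} \label{sec:further}

The corollaries below are due to Brugger and Schulz \cite{BS}, except for the bounds on the entries.
Each of them holds for systems that contain $-x \le 0$ and $x \le \allone$ and have $A \in \{0,\pm1,\pm2\}^{m \times n}$ and $b \in \{0,1\}^m$.
All proofs use the system \eqref{eq:lower}--\eqref{eq:odd}. We have seen that an exact cover gives a $\half$-cut
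\begin{equation} \label{eq:d}
  d^Tx \le 0 \qquad\text{with } d \in \{0,\pm1\}^n \text{ and } d^T\allone = 1.
\end{equation}
This cut alone reduces $P$ to $P_I$, whereas without an exact cover all $\half$-cuts together fail to do so. This proves the first corollary.

\begin{corollary}
For every fixed $k \ge 1$, it is strongly NP-hard to decide whether $Ax \le b$ and at most $k$ of its $\half$-cuts describe $P_I$.
\end{corollary}

The maximum of $x_1$ over $P$ is $\frac{1}{q+2}$. By linear programming duality, $x_1 \le 0$ is thus a Gomory-Chv\'atal cut, and $P' = \{0\} = P_I$ for every instance. This gives the next result.

\begin{corollary}
It is strongly NP-hard to decide whether $\Ph(A,b) = P'$.
\end{corollary}

Recall that a system is \emph{totally dual integral} (TDI) if, for every integral $c$ such that $c^Tx$ has a finite maximum over the system, the dual linear program has an integral optimal solution.

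\begin{corollary}
It is strongly NP-hard to decide whether $Ax \le b$ becomes TDI when all of its $\half$-cuts are added.
\end{corollary}
\begin{proof}
A TDI system with integral right-hand sides defines an integral polyhedron \cite{EG}.
If there is no exact cover, then $\Ph \ne P_I$, so the extended system is not TDI.
If there is one, then $\Ph = \{0\}$, and with $d$ as in \eqref{eq:d} every unit vector $e_i$ can be written as
\[
  e_i = (-e_i) + 2d + \sum_{j \ne i} d_j (2e_i - 2e_j).
\]
Both $2e_i - 2e_j$ and its negative occur in \eqref{eq:equal}.
So the vectors $\pm e_i$, and hence all $c \in \Z^n$, are nonnegative integer combinations of the coefficient vectors of \eqref{eq:lower}, \eqref{eq:equal} and \eqref{eq:d}.
Such a combination is an integral dual solution of value $0$, which is optimal.
\end{proof}

\begin{corollary}
Given $Ax \le b$ and a rational point $\hat{x} \in P$, it is strongly coNP-complete to decide whether $\hat{x} \in \Ph(A,b)$.
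\end{corollary}
\begin{proof}
The multipliers of a violated cut certify non-membership.
For hardness, let $\hat{x} = \frac{1}{q+2}\allone$. If an exact cover exists, then $\hat{x}$ violates \eqref{eq:d}.
Suppose that none exists, and consider a $\half$-cut with weight $w$ and right-hand side $\gamma$.
If $\gamma = 0$, then $w \le 0$, as no set of rows satisfies \eqref{eq:star}.
Let $\gamma \ge 1$. The weight of \eqref{eq:odd} exceeds its right-hand side by $q+1$, and the weight of any other row is at most its right-hand side.
Thus $2w \le (2\gamma+1) + (q+1) \le 2(q+2)\gamma$.
In both cases $\hat{x}$ satisfies the cut.
\end{proof}

The upper bounds \eqref{eq:upper} are redundant for $P$ and are not used to derive \eqref{eq:d}. As in \cite{BS}, all results therefore also hold with these rows left out.

\section{Concluding remarks}

The factor $2$ in \eqref{eq:equal} is essential. With the rows $x_i - x_j \le 0$ in its place, one could repair the odd coefficients of \eqref{eq:odd} in pairs, using at most one row \eqref{eq:lower}, and the closure would be $\{0\}$ for every instance.

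The low dimension of $P$, on the other hand, is only a convenience. At the price of coefficients of order $n$, we may replace \eqref{eq:equal} by
\[
  2n\,x_i - 2(n+1)\,x_j \le 0 \qquad\text{for all } i \ne j.
\]
Then $\lambda\allone$ satisfies all rows strictly for $0 < \lambda < \frac{1}{q+2}$, so $P$ is full-dimensional.
A nonzero $x \in P$ has smallest coordinate $\mu > 0$ and largest coordinate at most $(1+\frac1n)\mu$. Since $\allone \notin P$, we still have $P_I = \{0\}$.
If an exact cover exists and the vector $d$ in \eqref{eq:d} has $p$ positive entries, then every such $x$ satisfies $d^Tx \ge p\mu - (p-1)(1+\frac1n)\mu > 0$, so $\Ph = \{0\}$.
If none exists, then again no set of rows satisfies \eqref{eq:star}, because the argument in Section~\ref{sec:proof} needs only that the rows \eqref{eq:equal} have even coefficients, right-hand side $0$, and nonpositive weight. Hence $\lambda\allone \in \Ph$ for small $\lambda > 0$.
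The first sentence of Theorem~\ref{thm:main} thus also follows for full-dimensional polytopes.

\end{document}
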